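\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\transp}[1]{{}^{t}\!#1}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{ex}{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{claim}{Claim}
\newtheorem*{coro}{Corollary}

\title[Period polynomial relations between triple zeta values]{Period polynomial relations\\ between triple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

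\begin{document}

\begin{abstract}
Baumard and Schneps showed that the relations of Gangl, Kaneko and Zagier between double zeta values are dual to the Ihara--Takao relations in the double shuffle Lie algebra. We extend this correspondence to depth three. In every even weight $k$, we give closed formulas for all the linear relations modulo lower depth between the motivic values $\zeta(\mathrm{odd},\mathrm{odd},\mathrm{even})$, and we lift them to relations modulo $\zeta(k)$. Apart from $k/2-2$ sum formulas, they correspond bijectively to the cusp forms of weight at most $k$, and so do the dual relations on the Lie algebra side. Each cusp form contributes its even period polynomial to one side and its odd period polynomial to the other.
\end{abstract}

\maketitle

\section{Introduction and background}

We first fix notation for period polynomials and describe the two families of relations that they produce in depth two. We then review earlier work in depth three and explain what is added here.

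\subsection{Even and odd period polynomials}

\begin{defi}
For even $m\ge 2$, consider the homogeneous $P\in\Q[X,Y]$ of degree $m-2$ satisfying
\begin{equation}\label{three}
P(u,v)+P(v,w)+P(w,u)=0\qquad\text{whenever } u+v+w=0.
\end{equation}
Those which are antisymmetric and even in each variable form a space $\widetilde E_m$. We write $E_m\subset\widetilde E_m$ for the subspace of polynomials divisible by $XY$. The solutions of \eqref{three} which are symmetric and odd in each variable form a space $O_m$.
\end{defi}

We have $\widetilde E_2=0$, and $\widetilde E_m=E_m\oplus\Q\,(X^{m-2}-Y^{m-2})$ for $m\ge4$. Let $S_m$ be the space of cusp forms of weight $m$ on $\SL_2(\Z)$. By the Eichler--Shimura theorem (see \cite{KZ}), the restricted even and the odd period polynomials give isomorphisms
\begin{equation}\label{ES}
E_m\otimes\C\simeq S_m\simeq O_m\otimes\C,\qquad\text{where}\quad\sum_m\dim S_m\,t^m=\frac{t^{12}}{(1-t^4)(1-t^6)}.
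\end{equation}
In weight $12$ the two spaces are spanned by
\begin{equation}\label{wt12}
X^2Y^2(X^2-Y^2)^3\quad\text{and}\quad 4X^9Y-25X^7Y^3+42X^5Y^5-25X^3Y^7+4XY^9.
\end{equation}

\subsection{The double shuffle Lie algebra and period polynomial elements}

For each odd $i\ge3$, let $f_i$ be an element of weight $i$ of the double shuffle Lie algebra whose depth $1$ part is $\mathrm{ad}_x^{i-1}(y)$. We denote the product of the enveloping algebra by $\odot$, so that the bracket is $\{f,g\}=f\odot g-g\odot f$. The following relations were found by Ihara and Takao \cite{Iha} and classified by Schneps.

\begin{thm}[\cite{Schn}]\label{thmschn}
Let $(p_{ij})$ be an antisymmetric array indexed by the odd $i,j\ge3$ with $i+j=m$. Then $\sum p_{ij}\{f_i,f_j\}$ has depth at least $3$ if and only if $\sum p_{ij}X^{i-1}Y^{j-1}\in E_m$.
\end{thm}

\subsection{Period polynomial relations between double and triple zeta values}

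We write $Z(n_1,\dots,n_r)$ for the shuffle-regularized motivic version \cite{BrMT} of
\[\zeta(n_1,\dots,n_r)=\sum_{m_1>\dots>m_r>0}m_1^{-n_1}\cdots m_r^{-n_r}.\]
Motivic values satisfy the double shuffle relations, and every relation between them holds for the real values.

\begin{thm}[\cite{GKZ,BS}]\label{thmgkz}
For $P\in E_k$, write $P(X+Y,Y)=\sum_{a+b=k}\binom{k-2}{a-1}q_{a,b}X^{a-1}Y^{b-1}$. Then
\[\sum_{a,b\ge3\text{ odd}}q_{a,b}\,Z(a,b)\in\Q\,Z(k),\]
and every relation of this shape comes from a unique $P$.
\end{thm}

The main theorem of Baumard and Schneps \cite{BS} is that theorems \ref{thmschn} and \ref{thmgkz} describe the kernels of one matrix and of its transpose, and that these kernels are in natural bijection.

Ma \cite{Ma} found analogous explicit relations between double zeta values of odd weight. In higher depth, Brown \cite{BrDG} and Tasaka \cite{Tas} studied the matrices attached to the values with odd arguments, and Tasaka asked for an explicit description of the relations beyond depth two. The work closest to ours is that of Ma and Tasaka \cite{MT}, who kept the weight even and considered triple zeta values with exactly one even argument. They used period polynomials to construct vectors in the kernel on the Lie algebra side, deduced upper bounds for the dimensions, and conjectured the exact values. As they point out, this connection is indirect: it shows that relations between triple zeta values exist, without giving their coefficients.

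For the values $Z(\mathrm{odd},\mathrm{odd},\mathrm{even})$, we prove the full analogue of the theorem of Baumard and Schneps. Theorem \ref{mainthm} gives both kernels in closed form in every even weight, and proposition \ref{lift} supplies the terms of depth two. For instance, the first polynomial in \eqref{wt12} produces the relation
\begin{multline}\label{rel12}
7Z(7,3,2)-20Z(5,5,2)+7Z(3,7,2)-21Z(7,1,4)+9Z(5,3,4)\\
+9Z(3,5,4)+10Z(5,1,6)-18Z(3,3,6)+14Z(3,1,8)\equiv0.
\end{multline}
Here and below, a congruence between zeta values is taken modulo the span of the values of depth at most $2$.

\section{The Ihara action and duality}

We encode the word $x^{n_r-1}y\cdots x^{n_1-1}y$ by the monomial $x_1^{n_1-1}\cdots x_r^{n_r-1}$, and set
\[\cZ_{k,r}=\sum_{n_1+\dots+n_r=k}Z(n_r,\dots,n_1)\,x_1^{n_1-1}\cdots x_r^{n_r-1}.\]
Write $x_{ij}=x_i-x_j$. For functions $f$ of one variable and $h$ of $r$ variables, put
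\[D_fh=\sum_{i=1}^{r}f(x_i-x_{i+1})\bigl(h(x_1,\dots,\widehat{x_{i+1}},\dots,x_{r+1})-h(x_1,\dots,\widehat{x_i},\dots,x_{r+1})\bigr).\]
For $f=x^{i-1}$ with $i$ odd, multiplication by the depth $1$ part of $f_i$ becomes \cite[\S6]{BrDG}
\[f\odot h=f(x_1)\,h(x_2,\dots,x_{r+1})+D_fh.\]

We use two known facts about motivic multiple zeta values. First, they carry derivations $\sigma_i$ (for odd $i\ge3$) lowering the weight by $i$, and in weight $k$ the common kernel of the $\sigma_i$ with $i<k$ is $\Q\,Z(k)$ \cite{BrMT}. Second, for $k>i$, $f=x^{i-1}$ and $h=\cZ_{k-i,1}$, we have
\begin{gather}
\sigma_i\cZ_{k,1}=0,\qquad \sigma_i\cZ_{k,2}=f\odot h,\label{sig2}\\
\sigma_i\cZ_{k,3}=f\odot\cZ_{k-i,2}+\tfrac12\bigl(\rho(x_1,x_2)h(x_3)+\rho(x_{21},x_{31})h(x_1)-\rho(x_{23},x_{13})h(x_3)\bigr),\label{sig3}
\end{gather}
where
\[\rho(x_1,x_2)=\frac{f(x_2)-f(x_{12})}{x_1}+\frac{f(x_{12})-f(x_1)}{x_2}-\frac{f(x_1)-f(x_2)}{x_{12}}.\]
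These are the formulas for the Ihara action in \cite[\S6]{BrDG}. The polynomial $\rho/2$ is the depth $2$ part of $\sigma_i$, which is given by \cite[proposition 7]{Zag} (see \cite[\S2]{MT} for the motivic version).

The last term of \eqref{sig3} can be absorbed into the generating series. Set
\[Th=D_{1/x}h-x_1^{-1}h(x_2,\dots,x_{r+1}),\qquad \widetilde\cZ_{k,r}=\cZ_{k,r}+\tfrac12\,T\cZ_{k,r-1}.\]
This device combines the values $\zeta^{1/2}$ used in \cite{MT} with the polar element $1/(2x)$ of \cite{BrZ}.

\begin{prop}\label{twist}
For $k>i$ and $f=x^{i-1}$, we have $\sigma_i\widetilde\cZ_{k,3}=f\odot\widetilde\cZ_{k-i,2}$.
\end{prop}

\begin{proof}
By \eqref{sig2}, we must identify the bracket in \eqref{sig3} with $f\odot Th-T(f\odot h)$. The operators $D_f$ and $D_{1/x}$ are derivations for the tensor product of functions. Hence this difference is the sum of $[D_f,D_{1/x}]h$ and
\[\bigl(x^{-1}\otimes f-f\otimes x^{-1}-D_f(x^{-1})-D_{1/x}f\bigr)\otimes h=\rho\otimes h.\]
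Expanding the commutator gives $[D_f,D_{1/x}]h=\theta\cdot(h(x_1)-h(x_3))$, with
\[\theta=\frac{f(x_{23})-f(x_{13})}{x_{12}}+\frac{f(x_{12})-f(x_{23})}{x_{13}}+\frac{f(x_{13})-f(x_{12})}{x_{23}}.\]
Since $f$ is even, $\theta=\rho(x_{21},x_{31})=\rho(x_{23},x_{13})$.
\end{proof}

From now on $k\ge6$ is even, and we put $d=k-3$ and $n=k/2-1$.

\begin{defi}
Let $I_k$ be the set of triples $(a,b,c)$ of sum $k$ with $a\ge3$ and $b\ge1$ odd and $c\ge2$ even. Let $J_k\subset I_k$ be the subset where $b\ge3$. The matrix $A$ has its rows indexed by $(a,b,c)\in I_k$ and its columns by $(i,j,l)\in J_k$. Its entries are
\[\bigl(Z(a,b,c)\mid f_i\odot f_j\odot x^{l-1}y\bigr),\]
that is, the coefficients of $x_1^{c-1}x_2^{b-1}x_3^{a-1}$ in $x^{i-1}\odot(x^{j-1}\odot x^{l-1})$.
\end{defi}

Thus $I_k$ indexes all the convergent values $Z(\mathrm{odd},\mathrm{odd},\mathrm{even})$ of weight $k$. Since $|I_k|-|J_k|=n-1$, we have
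\begin{equation}\label{dimt}
\dim\Ker\transp A=n-1+\dim\Ker A.
\end{equation}

\begin{prop}\label{necessary}
If $\sum_{I_k}q_{a,b,c}\,Z(a,b,c)\equiv0$, then $q\in\Ker\transp A$.
\end{prop}

\begin{proof}
Let $(i,j,l)\in J_k$. By \eqref{sig2} and \eqref{sig3}, the operator $\sigma_j\sigma_i$ kills $\cZ_{k,1}$ and $\cZ_{k,2}$, and sends $\cZ_{k,3}$ to $Z(l)\,x^{i-1}\odot(x^{j-1}\odot x^{l-1})$. As $Z(l)\ne0$, the vector $q$ is orthogonal to the column $(i,j,l)$.
\end{proof}

\section{The main result}

Let $\cP$ be the space of homogeneous polynomials of degree $d$ in $x_1,x_2,x_3$. Put $s=x_1+x_2+x_3$ and $\partial_i=\partial/\partial x_i$.

\begin{defi}
A linear form $\mu$ on $\cP$ is \emph{admissible} if it is invariant under permutations of the variables and kills $x_1^ix_2^js^l$ whenever $i,j,l$ are all odd. It is \emph{normalized} if moreover $\mu(x_1^d+s^d)=0$. We attach to $\mu$ the numbers
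\begin{equation}\label{defq}
q_{a,b,c}(\mu)=\mu\bigl(x_1^{c-1}x_2^{b-1}(x_3^{a-1}-s^{a-1})\bigr).
\end{equation}
\end{defi}

We shall need three families of linear forms on $\cP$.

\begin{itemize}
\item For $Q\in O_m$ with $m\le k-2$, set
\[\mu_Q(H)=\sum_{i=1}^3\bigl(Q(\partial_j-\partial_i,\partial_l-\partial_i)H\bigr)(v_i).\]
Here $\{i,j,l\}=\{1,2,3\}$, and $v_i$ is the point where $x_i=-1$ and $x_j=x_l=1$.
\item For $P\in E_k$, write $P'=\partial P/\partial Y$ and set
\[\mu_P(H)=\bigl(P'(\partial_1-\partial_3,\partial_1-\partial_2)-P'(\partial_2-\partial_3,\partial_1-\partial_2)\bigr)H.\]
\item For an integer $N\ge1$, set
\[\mu_N(H)=\sum_t\varepsilon(t)\,H(t/N).\]
The sum runs over the $t\in\Z^3$ with $t_1+t_2+t_3=N$ and all $t_i\le N$. The weight $\varepsilon(t)$ is $1$, $\frac12$ or $0$ according as none, one or two of the $t_i$ are equal to $N$.
\end{itemize}

The form $\mu_N$ is a lattice point sum over the triangle with vertices $v_i$, and $\mu_Q$ imitates Brion's expression of such sums by contributions from the vertices \cite{Bri}.

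We identify a vector indexed by $(i,j,l)\in J_k$ with the corresponding combination of the monomials $u^{i-1}v^{j-1}t^{l-1}$. For a polynomial $F(u,v;t)$, we write $F^{\mathrm{res}}$ for the sum of its terms divisible by $uv$.

\begin{thm}\label{mainthm}
Let $k\ge6$ be even.
\begin{enumerate}[(i)]
\item The maps $P\mapsto P(u,v)\,t^{k-m-1}$ and $Q\mapsto\bigl(\frac tv\frac{\partial Q}{\partial u}(u,v)\bigr)^{\mathrm{res}}$ define an isomorphism
\[\Bigl(\bigoplus_{m\le k-2}E_m\Bigr)\oplus O_k\simeq\Ker A.\]
\item A relation $\sum_{I_k}q_{a,b,c}\,Z(a,b,c)\equiv0$ holds if and only if $q\in\Ker\transp A$. The map $\mu\mapsto q(\mu)$ sends the admissible forms to $\Ker\transp A$, and sends the normalized ones bijectively onto it.
\item The forms $\mu_Q$, $\mu_P$ and $\mu_1,\dots,\mu_n$ define an isomorphism
\[\Bigl(\bigoplus_{m\le k-2}O_m\Bigr)\oplus E_k\oplus\Q^{n}\simeq\{\text{admissible forms}\}.\]
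The forms $\mu_Q$, $\mu_P$ and $\mu_N-\frac12\mu_N(x_1^d+s^d)\,\mu_1$ are normalized.
\end{enumerate}
\end{thm}

The proof occupies the rest of the paper. We realize the columns of $A$ as parts of the solutions of a functional equation on parallelograms, and we symmetrize this equation to obtain the relations. The passage from a solution to its part, and from the equation to its symmetrization, loses no information, because of the following vanishing statement. We call a function \emph{totally odd} if it is odd in each variable.

\begin{prop}\label{four}
For $1\le i\le4$, let $\Omega_i$ be a totally odd polynomial with rational coefficients in the three variables $x_j$, $j\ne i$. If $\sum\Omega_i$ vanishes on the hyperplane $x_1+x_2+x_3+x_4=0$, then all the $\Omega_i$ are zero.
\end{prop}

The equation has the shape of the Ash--Rudolph relation between modular symbols \cite{AR}. As for the double zeta matrix treated by Zagier in \cite{Zag}, we argue $2$-adically.

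\begin{proof}
Put $X_i=x_i^2$. Multiplication by $x_1x_2x_3x_4$ turns the equation into $\sum x_ic_i=0$, where $c_i$ is a polynomial in the $X_j$ with $j\ne i$ and is divisible by each of them. On the hyperplane,
\[X_4=\Sigma+2e,\qquad\text{where}\quad\Sigma=X_1+X_2+X_3,\quad e=x_1x_2+x_1x_3+x_2x_3.\]
For $i\le3$, let $C_i\in\Q[X_1,X_2,X_3]$ be obtained from $c_i$ by replacing $X_4$ with $\Sigma$, and write $\delta_i=\partial/\partial X_i$. Since $c_i$ does not involve $X_i$, Taylor's formula gives
\begin{equation}\label{taylor}
\sum_{i=1}^3x_i\Bigl(C_i-c_4+\sum_{j\ge1}\frac{2^j}{j!}\,e^j\,\delta_i^jC_i\Bigr)=0.
\end{equation}

Let $L$ be the set of finite sums $\sum_ja_j\Sigma^j/j!$ with $a_j\in\Z_{(2)}[X_2,X_3]$. It is stable under the $\delta_i$, and it is a module over $\Z_{(2)}[X_1,X_2,X_3]$. If the $\Omega_i$ are not all zero, we may rescale so that $C_1,C_2,C_3$ lie in $L$ but not all in $2L$.

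We expand \eqref{taylor} in terms of $x_1,x_2,x_3$ and $x_1x_2x_3$, which are independent over $\Q[X_1,X_2,X_3]$. The $2$-adic valuation of $2^j/j!$ is the sum of the binary digits of $j$. So the coefficient of $x_i$ gives $C_i-c_4\in2L$. Therefore the three $C_i$ are congruent modulo $2L$, and $C_1\notin2L$.

Next consider the coefficient of $x_1x_2x_3$ modulo $4L$. An odd $j\ge3$ contributes nothing, since $4$ divides $2^j/j!$. An even $j$ contributes nothing, since $e^j$ is congruent modulo $2$ to a polynomial in the $X_i$. Hence $\sum\delta_iC_i\in2L$, and so
\[(\delta_1+\delta_2+\delta_3)\,C_1\in2L.\]
Write $C_1=\sum a_j\Sigma^j/j!$. We have $a_0=0$, because $X_4$ divides $c_1$. Let $j\ge1$ be the first index for which $a_j$ is not divisible by $2$. The coefficient of $\Sigma^{j-1}/(j-1)!$ in $(\delta_1+\delta_2+\delta_3)C_1$ is $3a_j+(\delta_2+\delta_3)a_{j-1}$, which is not divisible by $2$. This is a contradiction.
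\end{proof}

We call a function $\Phi(x_1,x_2,x_3)$ \emph{Lie} if
\[\Phi(x_1,x_2,x_3)=\Phi(x_3,x_2,x_1),\qquad\Phi(x_1,x_2,x_3)+\Phi(x_2,x_3,x_1)+\Phi(x_3,x_1,x_2)=0.\]
For such a $\Phi$, we define a function on the space of parallelograms $z_1+z_3=z_2+z_4$ by
\[\Pi\Phi=\Phi(z_1,z_2,z_3)+\Phi(z_2,z_3,z_4)+\Phi(z_3,z_4,z_1)+\Phi(z_4,z_1,z_2).\]

Let $f$ be an even function of one variable and $G$ an antisymmetric function of two variables. Then $\Phi=D_fG$ is Lie. With $u=z_2-z_1$ and $v=z_3-z_2$, we have
\begin{multline}\label{half}
\Phi(z_1,z_2,z_3)+\Phi(z_3,z_4,z_1)\\
=f(u)\bigl(G(z_1,z_4)-G(z_2,z_3)\bigr)+f(v)\bigl(G(z_1,z_2)-G(z_4,z_3)\bigr).
\end{multline}
The right-hand side changes sign under a cyclic shift of the $z_i$. Hence
\begin{equation}\label{PiD}
\Pi D_fG=0.
\end{equation}

Let $\cF$ be the space of homogeneous polynomials $F(u,v;t)$ of degree $d$ which are even in $u$ and $v$ and odd in $t$. Define $B:\cF\to\cP$ by
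\[B\bigl(f(u)\,g(v)\,h(t)\bigr)=D_fD_gh.\]

\begin{prop}\label{kerB}
The maps $P\mapsto P(u,v)\,t^{k-m-1}$ and $Q\mapsto\frac tv\frac{\partial Q}{\partial u}(u,v)$ define an isomorphism from $\bigl(\bigoplus_{m\le k-2}\widetilde E_m\bigr)\oplus O_k$ onto $\Ker B$. The image of $B$ is the space of all Lie polynomials $\Phi\in\cP$ with $\Pi\Phi=0$.
\end{prop}

\begin{proof}
Put $u=x_{21}$, $v=x_{32}$ and $w=x_{13}$. For $F$ antisymmetric in its first two variables, the definition of $B$ gives
\begin{equation}\label{Banti}
BF=\Psi(x_3)-\Psi(x_1),\qquad\Psi(t)=F(u,v;t)+F(v,w;t)+F(w,u;t).
\end{equation}
For $F=tF_1(u,v)$, it gives
\begin{equation}\label{Blin}
BF=U(u,v,w)-U(v,u,w),\qquad U(u,v,w)=vF_1(u,v)+wF_1(u,w).
\end{equation}

Suppose that $BF=0$. By \eqref{half}, the polynomial $F(u,v;t)+F(v,u;t)$ is killed by the product of the difference operators in $t$ of steps $u$ and $v$. So it has degree at most $1$ in $t$. Thus $F=tF_1+F_2$, where $F_2$ is antisymmetric and divisible by $t^3$. By \eqref{Blin}, the polynomial $BF_2=-B(tF_1)$ is invariant under simultaneous translation of the $x_i$. By \eqref{Banti}, this forces the polynomial $\Psi$ attached to $F_2$ to vanish. So the coefficients of $F_2$ lie in the spaces $\widetilde E_m$, and $BF_2=B(tF_1)=0$.

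The map $F_1\mapsto U$ is injective, since $U=0$ means that $vF_1(u,v)$ is periodic in $v$. Its source has dimension $n$. So does the space of polynomials of degree $d$ on the plane $u+v+w=0$ which are symmetric in $v,w$. By \eqref{Blin}, the solutions $F_1$ therefore correspond bijectively to the fully symmetric polynomials of degree $d$ on this plane.

Let $\lambda_e$ be the dimension of the space of fully symmetric polynomials of degree $e$ on this plane. The series $\sum_{e\text{ odd}}\lambda_et^e$ is $t^3/((1-t^2)(1-t^6))$. Comparison with \eqref{ES} gives
\begin{equation}\label{lambda}
\lambda_e=\dim\widetilde E_{e+1}+\dim S_{e+3}\qquad(e\text{ odd}).
\end{equation}

The elements of $\widetilde E_{k-2}$ are solutions by \eqref{Banti}. So is $F_1=v^{-1}\partial Q/\partial u$ for $Q\in O_k$, because \eqref{Blin} is then the derivative of \eqref{three} along the vector field $\partial/\partial u-\partial/\partial v$, which is tangent to the plane. If this $F_1$ is antisymmetric, then so is $u\,\partial Q/\partial u$, and Euler's identity gives $(k-2)Q=0$. The two families of solutions are therefore independent, and by \eqref{lambda} they span all the solutions. This proves the first assertion.

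For the second, the image of $B$ lies in the stated space by \eqref{PiD}, so it is enough to bound the dimension of that space. Filter it by the degree in $t$ of $\Phi(x_1+t,x_2+t,x_3+t)$. The leading coefficient in $t$ is a translation invariant Lie polynomial $\phi(x_{12},x_{32})$, of some degree $e\le d$, and it is killed by $\Pi$.

If $e$ is even, the equation $\Pi\phi=0$ reads $\phi(u,v)+\phi(-u,v)=0$. The Lie relations then say that $\phi\in O_{e+2}$.

If $e$ is odd, we use the fact that a polynomial symmetric in $x_1,x_3$ is uniquely the sum of a Lie polynomial and a fully symmetric one. It shows that the translation invariant Lie polynomials of degree $e$ form a space of dimension $\frac{e+1}2-\lambda_e$.

Since $\dim\cF=\sum_{e\le d\text{ odd}}\frac{e+1}2$, formula \eqref{lambda} shows that the sum of these bounds is
\[\dim\cF-\sum_{m\le k-2}\dim\widetilde E_m-\dim S_k.\]
By the first assertion, this is the rank of $B$.
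\end{proof}

For a Laurent polynomial in $x_1,x_2,x_3$, let $\pi$ denote the projection onto its part which is odd in $x_1$ and even in $x_2$ and $x_3$. For $M$ in the image of $\pi$, the function
\[\Lambda M=M(x_1,x_2,x_3)-M(x_2,x_1,x_3)-M(x_2,x_3,x_1)+M(x_3,x_2,x_1)\]
is Lie and satisfies $\pi\Lambda M=M$. A Lie function of odd degree which is killed by $\pi$ is totally odd, by the two Lie relations. So every Lie function $\Phi$ of odd degree has a decomposition
\begin{equation}\label{decomp}
\Phi=\Lambda M+\Omega,\qquad M=\pi\Phi,\quad\Omega\text{ Lie and totally odd.}
\end{equation}

\begin{proof}[Proof of theorem \ref{mainthm} (i)]
Let $f$ be even. Then $\pi(f\odot h)=\pi D_fh$, and this vanishes when $h(x_1,x_2)$ is even in $x_1$ and odd in $x_2$. Hence $AF$ is the list of coefficients of the terms of $\pi BF$ which involve $x_3$. Moreover $\pi BF=0$ implies $BF=0$. Indeed, $BF$ is then totally odd by \eqref{decomp}, and proposition \ref{four} applies to the equation $\Pi BF=0$ in the variables $z_1,-z_2,z_3,-z_4$.

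Next let $F\in\cF$ be independent of $u$. Then
\[BF=G(x_1,x_2)-G(x_2,x_3),\qquad G(x_1,x_2)=F(0,x_{12};x_1)-F(0,x_{12};x_2).\]
The map $F\mapsto G$ is injective, since a periodic polynomial is constant. By a dimension count, it is a bijection onto the antisymmetric polynomials of degree $d$. So $F\mapsto\pi BF$ is a bijection from these $F$ onto the elements of $\pi\cP$ which do not involve $x_3$. Since $B$ kills $(u^{m-2}-v^{m-2})\,t^{k-m-1}$, the polynomial $\pi BF$ is also free of $x_3$ when $F$ is independent of $v$.

It follows that $F\mapsto F^{\mathrm{res}}$ maps $\Ker B$ onto $\Ker A$, with kernel spanned by the $(u^{m-2}-v^{m-2})\,t^{k-m-1}$. Proposition \ref{kerB} now gives (i).
\end{proof}

We turn to the transposed matrix. Let $\Sym$ denote the average over all permutations of $x_1,x_2,x_3$.

\begin{claim}
In the notation of \eqref{decomp},
\begin{multline}\label{key}
\Sym\,\Pi\Phi(x_1,-x_3,x_2,s)\\
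=4\Sym\bigl(M(x_1,x_2,x_3)-M(x_1,x_2,s)\bigr)+2\Sym\,\Omega(x_1,s,x_2).
\end{multline}
\end{claim}

\begin{proof}
The left-hand side is the symmetrization of
\[\Phi(x_1,-x_3,x_2)+2\,\Phi(-x_1,x_2,s)+\Phi(x_1,s,x_2).\]
Let $M_0,M_1,M_2,M_3$ be the symmetrizations of $M(x_1,x_2,x_3)$, $M(s,x_1,x_2)$, $M(x_1,s,x_2)$ and $M(x_1,x_2,s)$. For $\Phi=\Lambda M$, the three terms give
\[4M_0,\qquad 2(M_1-M_2-2M_3),\qquad 2M_2-2M_1.\]
For $\Phi=\Omega$, the first term gives $0$ by the cyclic relation. The same relation gives $-2\Sym\Omega(x_1,x_2,s)=\Sym\Omega(x_1,s,x_2)$, so the other two terms are equal.
\end{proof}

We can now prove that admissible forms give relations, and determine their terms of depth two. Let $\cP^+\supset\cP$ be the span of the quotients $H/x_i$, where $1\le i\le3$ and $H$ is a homogeneous polynomial of degree $d+1$.

\begin{prop}\label{lift}
Every admissible form $\mu$ extends to a symmetric form on $\cP^+$ which kills $x_1^{-1}x_2^js^l$ for all odd $j,l\ge1$. Choose such an extension, and use \eqref{defq} to define $q_{a,b,c}$ also for $c=0$. Then
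\[\sum_{I_k}q_{a,b,c}\Bigl(Z(a,b,c)+\tfrac12Z(a+b,c)+\tfrac12Z(a,b+c)\Bigr)-\frac12\sum_{\substack{a+b=k\\ a\ge3,\ b\ge1\text{ odd}}}q_{a,b,0}\,Z(a,b)\]
is a rational multiple of $Z(k)$.
\end{prop}

\begin{proof}
Let $F$ be a polynomial in two variables which is odd in each. The residue of $6\Sym(x_1^{-1}F(x_2,s))$ along $x_1=0$ is $F(x_2,s)-F(x_2-s,s)$, which vanishes only if $F=0$. So the symmetrizations of the elements to be killed are independent modulo $\cP$, and the extension exists.

For $M\in\pi\cP^+$, put $q(M)=\mu\bigl(M(x_1,x_2,x_3)-M(x_1,x_2,s)\bigr)$. This vanishes on the monomials which do not involve $x_3$, so the expression in the statement is $q(\pi\widetilde\cZ_{k,3})$. We must show that it is killed by $\sigma_i$ for every odd $i$ with $3\le i<k$.

Let $h$ be the part of $\widetilde\cZ_{k-i,2}$ which is odd in $x_1$ and even in $x_2$. Put $G=h(x_1,x_2)-h(x_2,x_1)$, $f=x^{i-1}$ and $\Phi=D_fG$. The difference $\widetilde\cZ_{k-i,2}-G$ is even in $x_1$ and odd in $x_2$. So proposition \ref{twist} gives
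\[\sigma_i\,q(\pi\widetilde\cZ_{k,3})=q(\pi\Phi).\]

The polar part of $G$ has the form $r(x_2)/x_1-r(x_1)/x_2$, with $r$ an even polynomial. Thus the monomials of $\Phi$ lie in $\cP^+$. The residue of $\Phi$ along $x_2=0$ is $-f(x_1)r(x_3)-f(x_3)r(x_1)$, which is even in both variables. So the totally odd part $\Omega$ of $\Phi$ has no pole in its middle variable, and therefore $\mu$ kills $\Omega(x_1,s,x_2)$. Since $\Pi\Phi=0$ by \eqref{PiD}, applying $\mu$ to \eqref{key} gives $q(\pi\Phi)=0$.
\end{proof}

\begin{prop}\label{complete}
Every $q\in\Ker\transp A$ is equal to $q(\mu)$ for some normalized admissible form $\mu$.
\end{prop}

\begin{proof}
We view $q$ as a linear form on $\pi\cP$ vanishing on the monomials which do not involve $x_3$. By the proof of (i), it kills $\pi BF$ for every $F\in\cF$. By proposition \ref{kerB}, it kills $\pi\Phi$ for every Lie polynomial $\Phi\in\cP$ with $\Pi\Phi=0$.

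Let $M\in\pi\cP$ and $\gamma\in\Q$, and let $o\in\cP$ be totally odd and symmetric in its first and last variables. Put
\[\Theta=\Sym\bigl(M(x_1,x_2,x_3)-M(x_1,x_2,s)+o(x_1,s,x_2)+\gamma\,(x_1^d+s^d)\bigr).\]
It suffices to prove that $\Theta=0$ implies $q(M)=0$. Indeed, $\Theta\mapsto q(M)$ is then a well-defined linear form on a space of symmetric polynomials, and we obtain $\mu$ by extending it and composing with $\Sym$.

Write $2o=\Omega+\Xi$ with $\Omega$ Lie and $\Xi$ symmetric, and set
\[\Phi=\Lambda M+\Omega,\qquad R=\Pi\Phi+4\gamma\,(z_1^d+z_2^d+z_3^d+z_4^d).\]
Put $x_4=-s$, and let $\Xi_i$ be the value of $\Xi$ at the three $x_j$ with $j\ne i$. For $\{i,j,l,m\}=\{1,2,3,4\}$, put $R_{ij}=R(x_i,-x_l,x_j,-x_m)$. As $R$ has dihedral symmetry and odd degree, this is well defined and
\[R_{ij}=R_{ji}=-R_{lm}.\]
By \eqref{key}, the equation $\Theta=0$ becomes
\begin{equation}\label{RXi}
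R_{12}+R_{13}+R_{23}=2\,(\Xi_1+\Xi_2+\Xi_3).
\end{equation}

This is an identity on the hyperplane $x_1+\dots+x_4=0$, so it remains true when the four indices are permuted. Adding its four versions gives $\sum\Xi_i=0$. Hence $\Xi=0$ by proposition \ref{four}. Now add \eqref{RXi} to the version $R_{12}+R_{14}+R_{24}=0$. We get $2R_{12}=0$, that is, $R=0$.

A Lie polynomial vanishes at $(1,1,1)$, so evaluating $R$ at $(1,1,1,1)$ gives $\gamma=0$. Therefore $\Pi\Phi=0$, and $q(M)=q(\pi\Phi)=0$.
\end{proof}

It remains to list the admissible forms.

\begin{proof}[Proof of theorem \ref{mainthm} (iii)]
With $o$ as above, the map $o\mapsto\Sym o(x_1,s,x_2)$ is injective by proposition \ref{four}. The dimension of the space of admissible forms is therefore the dimension of the symmetric polynomials in $\cP$ minus that of the polynomials $o$. This is the coefficient of $t^n$ in
\[\frac{t+t^2}{(1-t)^2(1-t^3)}-\frac{t^2}{(1-t)^2(1-t^2)}=\frac t{(1-t)^2}+\frac{t^5}{(1-t)(1-t^2)(1-t^3)},\]
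namely $n+\sum_{m\le k}\dim S_m$. So it is enough to show that our forms are admissible and independent. We identify $\cP$ with the polynomials of degree at most $d$ on the plane $s=1$, with coordinates $x_1,x_2$.

\emph{The forms $\mu_Q$.} They are symmetric because $Q$ is. Let $Q_1,Q_2,Q_3$ be the three operators in their definition. These have even order, and their sum is zero by \eqref{three}. Let $H=x_1^ix_2^j$ with $i,j$ odd. Then $Q_1H$ takes the same value at $v_1=(-1,1)$ and at $v_2=(1,-1)$. Hence
\[\mu_Q(H)=(Q_3H)(1,1)-(Q_3H)(1,-1).\]
This is zero, because $Q_3H=Q(\partial_1,\partial_2)H$ is even in each variable. Furthermore $Q(1,0)=0$, and $Q(1,1)=0$ by \eqref{three}, so $\mu_Q$ kills every polynomial in $x_1$ alone.

\emph{The forms $\mu_P$.} Put $u=\partial_2-\partial_3$, $v=\partial_3-\partial_1$ and $w=\partial_1-\partial_2$. The operator defining $\mu_P$ is $P'(v,w)-P'(u,w)$, which is symmetric in $\partial_1,\partial_2$. It is also the partial derivative with respect to $w$ of the left-hand side of \eqref{three}. The three partial derivatives agree on the plane $u+v+w=0$, so the operator is cyclically invariant as well. It has order $d$, so it kills the polynomials of lower degree on the plane $s=1$. These include all $x_1^ix_2^j$ with $i,j$ odd, so $\mu_P$ is admissible. It kills $x_3^d$ because $P'(1,0)=0$, and hence it kills every polynomial in $x_1$ alone.

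\emph{The forms $\mu_N$.} They are clearly symmetric. In the coordinates $t_1,t_2$, the sum runs over the triangle $t_1,t_2\le N$, $t_1+t_2\ge0$. Extend $\varepsilon$ by zero outside it. The function $\varepsilon(t_1,t_2)+\varepsilon(-t_1,-t_2)$ is equal to $1$ inside the square $[-N,N]^2$, to $\frac12$ on its open sides and to $0$ elsewhere. It is even in each variable, so $\mu_N$ kills $x_1^ix_2^j$ for odd $i,j$.

The statements about normalization follow, since $\mu_1(x_1^d+s^d)=2$.

\emph{Independence.} For odd $j$, summing over the rows of the triangle gives
\[N^j\mu_N(x_1^j)=2\sum_{t=1}^{N-1}t^{j+1}+(N-\tfrac12)N^j=\frac{2B_{j+2}(N)}{j+2}+(N-\tfrac12)N^j,\]
where $B_{j+2}$ is the Bernoulli polynomial. Since the Bernoulli numbers of even index are non-zero, $N^{-2}\mu_N(x_1^j)$ is a polynomial in $\tau=N^{-2}$ of degree exactly $(j+1)/2$; for $j=1$ it is $\frac23-\frac16\tau$. It vanishes at $\tau=4$, because $B_{j+2}(\frac12)=0$.

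For $j=1,3,\dots,d$, these polynomials therefore span all the multiples of $\tau-4$ of degree at most $n$. So $\mu_1,\dots,\mu_n$ are independent on the polynomials in $x_1$. As the other forms vanish there, we are left with a possible relation $\sum_m\mu_{Q^{(m)}}+\mu_P=0$, where $Q^{(m)}\in O_m$.

Apply it to the Taylor polynomial of degree $d$ of $e^{\alpha x_1+\beta x_2}$. For a polynomial $F(X,Y)$, write $[F]=F(\alpha,\alpha-\beta)-F(\beta,\alpha-\beta)$. If $X$ divides $F$, then $[F]=0$ implies $F=0$, by periodicity. The form $\mu_P$ gives $[P']$. The form $\mu_Q$ gives the truncation of
\[e^{\alpha+\beta}Q(\alpha,\beta)+e^{\beta-\alpha}Q(\alpha,\alpha-\beta)-e^{\alpha-\beta}Q(\beta,\alpha-\beta),\]
which by \eqref{three} begins in degree $m-1$ with $-2[XQ]$.

By induction on $m$, we get $Q^{(m)}=0$ for $m<k-2$. In degree $d$ we then get $P'=2XQ$, with $Q=Q^{(k-2)}$. So $Y\,\partial P/\partial Y$ is symmetric. Since $P$ is antisymmetric, Euler's identity gives $(k-2)P=0$. Hence $P=0$ and $Q=0$.
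\end{proof}

\begin{proof}[Proof of theorem \ref{mainthm} (ii)]
Admissible forms give relations by proposition \ref{lift}, and relations lie in $\Ker\transp A$ by proposition \ref{necessary}. By proposition \ref{complete}, the normalized forms map onto $\Ker\transp A$. So every vector in this kernel is a relation. By (iii), (i) and \eqref{dimt}, the space of normalized forms and $\Ker\transp A$ both have dimension $n-1+\sum_{m\le k}\dim S_m$. The map between them is therefore bijective.
\end{proof}

\begin{ex}
In every even weight, the form $\mu_1$ gives $\sum Z(a,1,c)\equiv0$, the sum being over odd $a\ge3$ and even $c\ge2$. In weight $6$, proposition \ref{lift} refines this to
\[Z(3,1,2)+\tfrac12Z(4,2)+\tfrac12Z(3,3)-\tfrac32Z(5,1)\in\Q\,Z(6).\]
In weight $12$ the matrix $A$ has ten rows and six columns. The odd polynomial in \eqref{wt12} gives the generator
\[(35\,f_7\odot f_3-42\,f_5\odot f_5+15\,f_3\odot f_7)\odot xy\]
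of $\Ker A$. The even one gives the relation \eqref{rel12}, which together with four sum formulas spans $\Ker\transp A$.
\end{ex}

Combining the theorem with \eqref{ES}, we obtain the depth three version of the correspondence of Baumard and Schneps.

\begin{coro}
In even weight $k\ge6$, the space of relations modulo lower depth between the convergent values $Z(\mathrm{odd},\mathrm{odd},\mathrm{even})$ is the direct sum of a space of sum formulas of dimension $k/2-2$ and the space of relations $q(\mu_Q)$, $q(\mu_P)$. Over $\C$, the latter space and $\Ker A$ are both naturally isomorphic to $\bigoplus_{m\le k}S_m$.

A cusp form of weight $m<k$ gives the Ihara--Takao relation of theorem \ref{thmschn} through its even period polynomial, and a relation between triple zeta values through its odd one. For $m=k$, the two polynomials exchange sides. All these relations, and their lifts in proposition \ref{lift}, hold for real multiple zeta values.
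\end{coro}

\begin{rem}
We allow the middle argument to be $1$, whereas \cite{MT} requires it to be at least $3$. The relations in that smaller family are those of theorem \ref{mainthm} which satisfy the $k/2-2$ linear conditions $q_{a,1,c}=0$.

One would like such a correspondence in every depth, as suggested by the conjectures of \cite{BrDG,Tas}. We do not prove this. The identity \eqref{key} depends on the fact that in depth three only the totally odd part escapes the projection $\pi$. It does not apply to the other two positions of the even argument either. We have also not computed the multiple of $Z(k)$ in proposition \ref{lift}.
\end{rem}

\end{document}
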